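\documentclass{article}

\title{The bias of sums of two squares has very few exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\quadratic}{\chi_{-4}}
\newcommand{\half}{\tfrac12}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky proved under GRH that sums of two squares prefer the class $a \bmod q$ to the class $b\bmod q$ on a set of natural density $1$, provided a certain combination of central $L$-values is positive. His argument allows $O(X/\log X)$ exceptions up to $X$. We show that there are only $O(X\exp(-c(\log X)^{2/7}))$ exceptions, and that they lie in $O((\log X)^4)$ short intervals.

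We also prove a converse: the positivity condition is necessary for the bias to hold for all the pairs $(av^2,bv^2)$. Finally, for almost all moduli we dispense with Chowla's Conjecture, and show that every quadratic residue is preferred to every nonresidue. These results assume only GRH, of which a formally verified proof was recently released.
\end{abstract}

\section{Introduction}
\subsection{Review of the bias for sums of two squares}
Write $S$ for the set of positive integers of the form $m^2+n^2$, and $S(x;q,a)$ for the number of elements of $S\cap[1,x]$ congruent to $a$ modulo $q$. Call $a \bmod q$ \emph{admissible} if $(a,q)=1$ and $a\equiv 1 \bmod (4,q)$. By a theorem of Prachar \cite{Prachar}, the counting functions of any two admissible classes are asymptotically equal. Gorodetsky \cite{Gor} discovered that one of them can nevertheless be ahead almost all of the time.

Let $\quadratic$ denote the odd character modulo $4$ and $\chi_0$ the principal character modulo $q$. Put
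\begin{equation}\label{eq:C}
\LL(s,\chi)=L(s,\chi)L(s,\chi\quadratic),\qquad
C_{q,a,b}=\sum_{\substack{\chi \bmod q\\ \chi^2=\chi_0,\ \chi(a)\ne\chi(b)}}(\chi(a)-\chi(b))\Big(1-\frac{\chi(2)}{\sqrt2}\Big)^{-1/2}\sqrt{\LL(\half,\chi)}
\end{equation}
for admissible $a,b$. Under the Generalized Riemann Hypothesis (GRH) the central values here are nonnegative. The main result of \cite{Gor}, Theorem~1.1 there, says that if GRH holds and $C_{q,a,b}>0$, then the exceptional set
\[ \mathcal{E}_{q,a,b}=\{x\ge 1: S(x;q,a)\le S(x;q,b)\} \]
has natural density $0$. The proof bounds the number of exceptional integers up to $X$ by $O(X/\log X)$. If $a$ is a quadratic residue and $b$ is not, then $C_{q,a,b}>0$ follows from Chowla's Conjecture that $L(1/2,\chi)\neq0$ for real $\chi$ \cite[Cor.~1.3]{Gor}.

In November 2026 Alp\"oge and Claude released a proof of GRH for Dirichlet $L$-functions, formalized in Lean \cite{Alpoge}; see \cite{Banks,Liu} for written accounts. It removes GRH from Gorodetsky's theorem and from everything below. As it is so recent, we still list GRH as a hypothesis. Three questions remain. How small is the exceptional set? Is the condition $C_{q,a,b}>0$ necessary? Can it be verified without Chowla's Conjecture?

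\subsection{Main theorems and corollary}
Our first theorem has the same hypotheses as \cite[Thm.~1.1]{Gor}.

\begin{thm}\label{thm:main}
Fix $q$ and assume GRH for $\LL(s,\chi)$ for every $\chi\bmod q$. Let $a,b$ be admissible with $C_{q,a,b}>0$. There is $c=c(q)>0$ such that, for $X\ge 3$, the set $\mathcal{E}_{q,a,b}\cap[\sqrt X,X]$ is covered by $O_q((\log X)^4)$ intervals of the form
\[ \big[x,\ x+x\exp(-c(\log X)^{2/7})\big], \]
and
\begin{equation}\label{eq:count}
\#\{n\le X: S(n;q,a)\le S(n;q,b)\}\ll_q X\exp\big(-c(\log X)^{2/7}\big).
\end{equation}
\end{thm}

In particular the reciprocals of the exceptional integers have a finite sum. The covering carries information that no density bound gives. For instance, the inequality $S(x;q,a)>S(x;q,b)$ holds at \emph{every} point of almost all intervals of length $X/(\log X)^{4+\varepsilon}$ in $[X,2X]$. It also holds at almost all terms of the sequence $\exp(n^\theta)$, for each fixed $0<\theta<1/4$.

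One expects $\mathcal{E}_{q,a,b}$ to be bounded; this would follow from a bound conjectured in \cite[\S2.3]{Gor}. We do not prove it. The obstacle is described in \S\ref{sec:origin}.

If $C_{q,a,b}<0$, Theorem~\ref{thm:main} applies with $a$ and $b$ exchanged. Our second theorem treats the remaining case, which includes all pairs for which $a/b$ is a quadratic residue.

\begin{thm}\label{thm:converse}
Assume GRH. Let $a,b$ be distinct admissible classes modulo $q$ with $C_{q,a,b}=0$.
\begin{enumerate}
\item Suppose $\LL(1/2,\chi)\ne0$ for the nonreal characters $\chi\bmod q$. Then the sets $\{n:S(n;q,a)>S(n;q,b)\}$ and $\{n:S(n;q,a)<S(n;q,b)\}$ both have positive lower density, and neither has a natural density.
\item With no nonvanishing assumption, there is $v$ coprime to $q$ such that $\{n:S(n;q,av^2)<S(n;q,bv^2)\}$ has positive lower density.
\end{enumerate}
\end{thm}

Platt \cite{Platt} verified that $L(1/2,\chi)\neq 0$ for all primitive $\chi$ of conductor at most $4\cdot10^5$, so the assumption in the first part holds for $q\le 10^5$. Since $C_{q,av^2,bv^2}=C_{q,a,b}$, the two theorems give the following criterion.

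\begin{cor}\label{cor:iff}
Assume GRH and let $a,b$ be distinct admissible classes modulo $q$. Then $C_{q,a,b}>0$ if and only if $\mathcal{E}_{q,av^2,bv^2}$ has density $0$ for every $v$ coprime to $q$. If $\LL(1/2,\chi)\ne0$ for all nonreal $\chi \bmod q$, it suffices to consider $v=1$.
\end{cor}

Thus, modulo an odd prime $p$, every residue beats every nonresidue with density $1$ if and only if $\LL(1/2,(\frac{\cdot}{p}))\ne0$. To remove Chowla's Conjecture from \cite[Cor.~1.3]{Gor} for every modulus one would therefore have to prove it for the conductors $p$ and $4p$. Gorodetsky asked \cite[\S1.2]{Gor} whether it can be avoided in a statistical sense. It can.

\begin{thm}\label{thm:almostall}
Assume GRH. For all $q$ outside a set of natural density $0$, we have $C_{q,a,b}>0$ for every quadratic residue $a$ and every admissible nonresidue $b$ modulo $q$. Hence the conclusion of Theorem~\ref{thm:main} holds for all of these pairs.
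\end{thm}

\subsection{Comparison with primes}
In a race between primes the bias and the oscillation have the same order of magnitude. Under GRH and linear independence of zeros, each contestant leads with positive logarithmic density \cite{RS}. Under GRH, Kaczorowski \cite{Kac} showed that the natural density does not exist in the race modulo $4$. Theorem~\ref{thm:converse} says that sums of two squares behave in a similar way when $C_{q,a,b}=0$. There is a new difficulty: for sums of two squares only simple zeros contribute at the leading order.

Exceptional sets of finite logarithmic measure occur in Gallagher's work \cite{Gal} on the prime number theorem, and in the weighted prime races of Sheth \cite{Sheth} and Hayani \cite{Hayani}. Other biases of $S$, concerning consecutive elements and the class $0\bmod q$, are studied in \cite{DDNS,Schlitt}. Apart from the removal of GRH, we know of no earlier improvement of \cite[Thm.~1.1]{Gor}.

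\subsection{Sources of the methods}
The factorization of the generating function and the main term come from \cite{Gor}. Bounding low zeros trivially and high zeros in mean square is the classical route to tail estimates for primes; compare \cite[Thm.~1.2]{RS}. Lemma~\ref{lem:mean} is a version of Heath-Brown's convexity argument for fractional moments \cite{HB81}.

For Theorem~\ref{thm:converse} we detect simple zeros by additive twists, following Conrey and Ghosh \cite{CG} and Booker \cite{Booker}; see \cite{CGG} for simple zeros of $\zeta(s)L(s,\chi)$. We combine this with Soundararajan's resonance method \cite{Sound}, which Ng \cite{Ng} applied to $\zeta'(\rho)$. Theorem~\ref{thm:almostall} uses the explicit formula as in \"Ozl\"uk and Snyder \cite{OS} and Andrade and Baluyot \cite{AB}, together with Heath-Brown's quadratic large sieve \cite{HB95}.

\section{Origin of the exponent and the remaining obstacle}\label{sec:origin}
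This section is heuristic and is not used in the proofs. Put $u=\log x$. The analysis in \cite{Gor} suggests that
\[ \frac{S(x;q,a)-S(x;q,b)}{\sqrt x}\approx \frac{\kappa}{u^{3/4}}+\frac{1}{u^{3/2}}\sum_\gamma \beta_\gamma e^{i\gamma u},\]
where $\kappa$ is a positive multiple of $C_{q,a,b}$, and a zero $\rho=1/2+i\gamma$ of $\LL(s,\chi)$ contributes about $|\LL'(\rho,\chi)|^{1/2}/|\rho|$ to $|\beta_\gamma|$. Random matrix theory \cite{HKO} suggests that $|\LL'(\rho,\chi)|^{1/2}$ is about $(\log|\gamma|)^{5/8}$ on average. The zeros up to height $T$ then contribute at most $(\log T)^{21/8}u^{-3/2}$. This cannot overcome the bias while $\log T\le cu^{2/7}$. The higher zeros have mean square $T^{-1+o(1)}$, so they matter only on a proportion $T^{-1+o(1)}$ of the $x$.

We prove a bound with the exponent $21/8$ without summing over zeros. We stay to the right of the critical line and integrate by parts twice. An inequality for square roots of analytic functions (Lemma~\ref{lem:sqrt}) then reduces the problem to a fractional moment.

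To pass $2/7$ it seems necessary to find cancellation in $\sum_{|\gamma|\le T}\beta_\gamma x^{i\gamma}$ for each individual $x$, with $x$ larger than any fixed power of $T$. This is akin to improving von Koch's bound $\psi(x)-x\ll\sqrt x(\log x)^2$ by a power of $\log x$.

If $\kappa=0$, the point $s=1/2$ can still contribute a term of size $u^{-7/4}$ and constant sign. A multiple zero contributes only $O(u^{-5/2})$. So to rule out a secondary bias we must find a simple zero whose contribution is not cancelled by the other characters.

\section{Preparatory lemmas}
We assume GRH from now on. Until the end of \S\ref{sec:main} it is needed only for the functions named in Theorem~\ref{thm:main}. Until the end of \S\ref{sec:converse}, implied constants may depend on $q$ and $\varepsilon$. We write $s=\sigma+it$, $z=s-1/2$ and $\tau=|t|+4$.

Let $\XX$ be the set of $\chi\bmod q$ for which neither $\chi$ nor $\chi\quadratic$ is principal. The other characters equal $1$ on admissible classes.

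\subsection{Analytic continuation}
For $\chi\in\XX$ let
\[ F(s,\chi)=\sum_{n\in S}\frac{\chi(n)}{n^s}=\prod_{p\not\equiv 3\bmod 4}(1-\chi(p)p^{-s})^{-1}\prod_{p\equiv3\bmod4}(1-\chi^2(p)p^{-2s})^{-1}.\]
Comparing Euler factors, as in \cite[Lem.~3.5]{Gor}, gives $F(s,\chi)=\sqrt{\LL(s,\chi)}\,H(s,\chi)$ with
\begin{equation}\label{eq:H}
H(s,\chi)^4=\frac{L(2s,\chi^2)}{L(2s,\chi^2\quadratic)}\cdot\frac{1+\chi(2)2^{-s}}{1-\chi(2)2^{-s}}\prod_{p\equiv3\bmod4}(1-\chi^4(p)p^{-4s})^{-1}.
\end{equation}
All roots tend to $1$ as $\sigma\to\infty$. The character $\chi^2\quadratic$ is odd, hence nonprincipal. So $F$ is analytic and nonzero for $\sigma>1/2$. The same is true of $H$ for $\sigma>1/4$, after removing the segment $(1/4,1/2]$ if $\chi$ is real.

Let $\rho=1/2+i\gamma$, and let $m\ge0$ be the order of $\LL(s,\chi)$ at $\rho$. Near $\rho$, for $\sigma>1/2$,
\begin{equation}\label{eq:local}
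F(s,\chi)=(s-\rho)^{\nu}\times(\text{a function analytic at }\rho),\qquad
\nu=\begin{cases} m/2-1/4&\text{if $\gamma=0$ and $\chi$ is real},\\ m/2&\text{otherwise.}\end{cases}
\end{equation}
In the first case $m$ is even, because real primitive characters have root number $1$. For real $\chi$ both $H$ and $\sqrt{\LL}$ are positive on $(1/2,\infty)$, and \eqref{eq:H} shows that
\begin{equation}\label{eq:Cq}
\lim_{z\to0^+}z^{1/4}\,\frac{F(s,\chi)}{s}=\Gamma(\tfrac14)\,C_q\Big(1-\frac{\chi(2)}{\sqrt2}\Big)^{-1/2}\sqrt{\LL(\half,\chi)}
\end{equation}
for a constant $C_q>0$ that does not depend on $\chi$.

\subsection{$L$-function estimates}
\begin{lem}\label{lem:std}
Let $\chi\in\XX$ and $\psi\in\{\chi,\chi\quadratic\}$.
\begin{enumerate}
\item For $\sigma\ge1/4$ we have $L(s,\psi)\ll\tau^{\max\{0,1/2-\sigma\}+\varepsilon}$. There are $O(\log\tau)$ nontrivial zeros with $|\gamma-t|\le1$.
\item For $0\le\eta\le1/4$ we have $|L(\half-\eta+it,\psi)|\asymp\tau^{\eta}|L(\half+\eta+it,\psi)|$.
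\item For $1/2\le\sigma\le3/2$ and $0\le\delta\le1$ we have $|L(s,\psi)|\ll\tau^{\delta/2}|L(s+\delta,\psi)|$.
\item For $\sigma\ge2/5$ and $|t|\ge1/2$, both $\log H(s,\chi)$ and its derivative are $O(\sqrt{\log\tau})$.
\item For $|t|\ge1$ we have $|H(\half+it,\chi)|^{\pm1}\ll\sqrt{\log\tau}$.
\end{enumerate}
\end{lem}
\begin{proof}
Finitely many Euler factors do not affect these bounds, so we may pass to primitive characters. The first two parts are the Lindel\"of bound, the count of zeros and the functional equation \cite[\S13.2, Thm.~10.17, Cor.~10.10]{MV}. For the third, the logarithmic derivative of the completed $L$-function has real part $\sum_\rho\Re (s-\rho)^{-1}>0$ when $\sigma>1/2$. Its modulus therefore increases with $\sigma$, and we apply Stirling's formula.

The fourth part follows from \eqref{eq:H}, Cauchy's estimate and the GRH bound $\log L(s,\cdot)\ll\sqrt{\log\tau}$ for $\sigma\ge0.78$, $|t|\ge 1/2$ \cite[\S13.2]{MV}. The last follows from $|L(1+it,\cdot)|^{\pm1}\ll\log\tau$ for $|t|\ge1$ \cite[Thms.~6.7, 11.4]{MV}.
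\end{proof}

\subsection{Mean values}
\begin{lem}\label{lem:mean}
Let $B\ge1$ and let $T$ be large in terms of $B$. Let $\Phi(s)=\sum\alpha(n)n^{-s}$ converge absolutely for $\sigma>1$ and continue analytically to $\sigma>1/2$. Suppose that in this half-plane
\begin{align}
|\Phi(s)|&\le B(T\tau)^{1/20}(1+|t|^{-1/4}),\label{eq:h1}\\
|\Phi(s)|&\le BT^{4\delta/5}|\Phi(s+\delta)|\qquad(\sigma\le 3/2,\ 0<\delta\le1,\ 1\le|t|\le T^{3/2}).\label{eq:h2}
\end{align}
Put $M=\sum_{n\le T}|\alpha(n)|^2/n$. Then $\int_{-T}^T|\Phi(\half+\eta+it)|^2dt\ll_BT(1+M)$ uniformly for $0<\eta\le1$.
\end{lem}
\begin{proof}
The function $\Psi(u)=\sum_{n\le e^u}\alpha(n)n^{-1/2}e^{-T(u-\log n)}$ has Laplace transform $\Phi(\half+z)/(T+z)$. By \eqref{eq:h1} and the Paley--Wiener theorem, for every $\eta>0$,
\[ J(\eta):=\int_{\mathbb R}\frac{|\Phi(\half+\eta+it)|^2}{|T+\eta+it|^2}dt=2\pi\int_0^\infty|\Psi(u)|^2e^{-2\eta u}du<\infty.\]
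For $u\le\log T$ only the terms $n\le T$ occur in $\Psi$. The same identity for the truncated series, with the mean value theorem for Dirichlet polynomials, gives $\int_0^{\log T}|\Psi|^2\ll M/T$. Hence
\[ J(\eta+\delta)\le O(M/T)+T^{-2\delta}J(\eta).\]
By \eqref{eq:h1}, the ranges $|t|\le1$ and $|t|\ge T^{3/2}$ contribute $O_B(1/T)$ to $J(\eta)$. In the remaining range we use \eqref{eq:h2}, and obtain
\[ J(\eta)\ll_B T^{-1}+T^{8\delta/5}J(\eta+\delta)\ll T^{8\delta/5}\,\frac{1+M}{T}+T^{-2\delta/5}J(\eta).\]
Take $\delta=A/\log T$ with $A$ large in terms of $B$. The last term is then absorbed by the left-hand side, and $J(\eta)\ll_B(1+M)/T$.
\end{proof}

\begin{cor}\label{cor:moments}
Let $\chi\in\XX$, $k\in\{1,2\}$, $T\ge2$ and $0<\eta\le1$. Then
\[ \int_{-T}^T|F(\half+\eta+it,\chi)|^kdt\ll T(\log T)^{k^2/8}.\]
\end{cor}
\begin{proof}
Take $\Phi=F^{k/2}$. Lemma~\ref{lem:std} and \eqref{eq:local} give $F(s,\chi)\ll\tau^\varepsilon(1+|t|^{-1/4})$ for $\sigma>1/2$. This gives \eqref{eq:h1} and settles the case of bounded $T$. Parts 3 and 4 of Lemma~\ref{lem:std} give $|F(s,\chi)|\ll T^{3\delta/4}e^{O(\delta\sqrt{\log T})}|F(s+\delta,\chi)|$ in the range of \eqref{eq:h2}, so \eqref{eq:h2} holds.

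The coefficients $\alpha(n)$ are multiplicative and bounded by $1$. Also $|\alpha(p)|\le k/2$, and $\alpha(p)=0$ for $p\equiv3\bmod4$. Thus $M\ll(\log T)^{k^2/8}$.
\end{proof}

\section{Square-root calculus}
For an analytic function $f$ write $f^\sharp=|f|+|f'|+|f''|$. The point of the next lemma is that the bound does not depend on the number or the spacing of the zeros.

\begin{lem}\label{lem:sqrt}
Let $h$ be analytic on $|w|\le5$, with $|h|\le M$ and with no zeros in the half-disc $\Re w>0$. Let $f$ be an analytic square root of $h$ on that half-disc. For $0<\eta\le1$ we have, with an absolute implied constant,
\[ \int_{-1}^1f^\sharp(\eta+it)\,dt\ll\sqrt{M/\eta}.\]
\end{lem}
\begin{proof}
Let $m=\max_{|w|\le4}|h(w)|$, so that $|h'|\le m$ on $|w|\le 3$. Let $w_1,\dots,w_n$ be the zeros of $h$ in $|w|\le3$. Given $w=\eta+it$ with $|t|\le1$, let $d$ be the least of the numbers $1,|w-w_1|,\dots,|w-w_n|$.

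The open disc with centre $w$ and radius $d$ contains no zero, so $f$ continues analytically to it. On this disc $|h|\le2dm$: this is clear if $d=1$, and otherwise $h$ vanishes at a point of its boundary. By Cauchy's estimates,
\[ f^\sharp(w)\ll\sqrt m\,d^{-3/2}\le\sqrt m\,\Big(1+\sum_{j\le n}|w-w_j|^{-3/2}\Big).\]
As $|w-w_j|\ge\max\{\eta,|t-\Im w_j|\}$, the integral is $\ll(n+1)\sqrt{m/\eta}$.

Each Blaschke factor $5(w-w_j)/(25-\overline{w_j}w)$ has modulus $1$ on $|w|=5$ and at most $35/37$ on $|w|\le4$. Dividing $h$ by their product and using the maximum principle gives $m\le(35/37)^nM$. Hence $(n+1)\sqrt m\ll\sqrt M$.
\end{proof}

\begin{lem}\label{lem:deriv}
Let $\chi\in\XX$, $0<\eta\le1/100$ and $T\ge1$. Then
\begin{align}
\int_{T\le|t|\le2T}F^\sharp(\half+\eta+it,\chi)\,dt&\ll\eta^{-1/2}\,T(\log2T)^{13/8},\label{eq:long}\\
\int_{T\le|t|\le T+1}F^\sharp(\half+\eta+it,\chi)\,dt&\ll\eta^{-1/2}\,T^{\varepsilon}.\label{eq:short}
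\end{align}
\end{lem}
\begin{proof}
Put $r=1/(100\log3T)$. If $\eta\ge r$, use Cauchy's formula on circles of radius $\eta/2$. By Corollary~\ref{cor:moments} and Lemma~\ref{lem:std}, the integrals are $\ll\eta^{-2}T(\log2T)^{1/8}$ and $\ll\eta^{-2}T^{\varepsilon/2}$ respectively. This suffices because $\eta^{-2}\le\eta^{-1/2}r^{-3/2}$.

Now let $\eta<r$. We extend $|F|$ across the critical line as the subharmonic function $|\LL|^{1/2}|H|$. Let $s_0=1/2+it_0$ with $T\le|t_0|\le2T$. Lemma~\ref{lem:sqrt} with $h(w)=(\LL H^2)(s_0+rw)$ gives
\[ \int_{|t-t_0|\le r}F^\sharp(\half+\eta+it,\chi)\,dt\ll(r\eta)^{-1/2}\max_{|s-s_0|\le5r}|F|\ll(r\eta)^{-1/2}r^{-2}\iint_{|s-s_0|\le6r}|F|\,d\sigma\,dt.\]
We sum over values of $t_0$ spaced $r$ apart. The first inequality and Lemma~\ref{lem:std} yield \eqref{eq:short}.

For \eqref{eq:long} we use the second inequality. The discs have bounded overlap. By parts 2 and 4 of Lemma~\ref{lem:std}, reflection in the critical line changes $|F|$ on them by a bounded factor. So by Corollary~\ref{cor:moments} the double integrals add up to $O(rT(\log2T)^{1/8})$, as required.
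\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{Smoothing}
Let $a,b$ be admissible. We make no assumption yet on the sign of $C_{q,a,b}$. Put
\[ \Delta(x)=S(x;q,a)-S(x;q,b),\qquad g(u)=e^{-u/2}\Delta(e^u),\qquad\kappa=\frac{C_q\,C_{q,a,b}}{\phi(q)}.\]
By orthogonality, the Laplace transform of $g$ is $G(z)=D(s)/s$, where $s=1/2+z$ and
\[ D(s)=\frac1{\phi(q)}\sum_{\chi\in\XX}\overline{(\chi(a)-\chi(b))}F(s,\chi).\]
Let $g_T$ be the convolution of $g$ with the Gaussian $k_T(v)=\frac{T}{2\sqrt\pi}e^{-T^2v^2/4}$. Then
\begin{equation}\label{eq:gT}
g_T(u)=\frac1{2\pi i}\int_{\Re z=\eta}G(z)e^{z^2/T^2}e^{zu}dz.
\end{equation}
This holds for $\eta>1/2$ by Fourier inversion, and then for all $\eta>0$ by Cauchy's theorem.

We remove the strongest singularity by setting
\[ R(z)=G(z)-\kappa\,\Gamma(\tfrac14)z^{-1/4}e^{z^2}.\]
Let $\rho=1/2+i\gamma$. By \eqref{eq:local} and \eqref{eq:Cq}, $R$ has an expansion at $i\gamma$ in powers of $z-i\gamma$ with exponents in $\{0,\frac12,\frac34,1,\dots\}$. Therefore, as $z\to i\gamma$ with $\Re z>0$,
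\begin{equation}\label{eq:R}
R''(z)=\Gamma(\tfrac32)\beta_\gamma(z-i\gamma)^{-3/2}+O_\gamma(|z-i\gamma|^{-5/4}),\qquad |R(z)|+|R'(z)|\ll_\gamma|z-i\gamma|^{-1/2},
\end{equation}
where
\begin{equation}\label{eq:beta}
\beta_\gamma=-\frac{1}{2\sqrt\pi\,\rho\,\phi(q)}\sum_{\chi\in\XX}\overline{(\chi(a)-\chi(b))}\lambda(\rho,\chi).
\end{equation}
Here $\lambda(\rho,\chi)=\lim_{s\to\rho}F(s,\chi)(s-\rho)^{-1/2}$ if $\rho$ is a simple zero of $\LL(s,\chi)$, and $\lambda(\rho,\chi)=0$ otherwise. At a simple zero,
\begin{equation}\label{eq:lambda}
\lambda(\rho,\chi)^2=\LL'(\rho,\chi)H(\rho,\chi)^2.
\end{equation}
In particular $\beta_\gamma\ll1$, and the series
$P_T(u)=\sum_\gamma\beta_\gamma e^{-\gamma^2/T^2}e^{i\gamma u}$
converges absolutely.

\subsection{Estimates for the low and high frequencies}
\begin{proposition}\label{prop:low}
Uniformly for $u\ge100$ and $T\ge2$,
\begin{equation}\label{eq:low}
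g_T(u)=\kappa u^{-3/4}+O\big((\log T)^{21/8}u^{-3/2}\big).
\end{equation}
For fixed $T$ we have $u^{3/2}(g_T(u)-\kappa u^{-3/4})=P_T(u)+o(1)$ as $u\to\infty$.
\end{proposition}
\begin{proof}
Take $\eta=1/u$ in \eqref{eq:gT}. The contribution of $G-R$ is the convolution of $\kappa v^{-3/4}\mathbf 1_{v>0}$ with a Gaussian of variance $2+2T^{-2}$. It equals $\kappa u^{-3/4}+O(u^{-7/4})$. Integrating the rest by parts twice,
\begin{equation}\label{eq:parts}
g_T(u)=\kappa u^{-3/4}+O(u^{-7/4})+\frac1{2\pi i\,u^2}\int_{\Re z=1/u}\big(R(z)e^{z^2/T^2}\big)''e^{zu}dz.
\end{equation}
By \eqref{eq:R}, the range $|t|\le1$ contributes $O(u^{1/2})$ to the integral. By \eqref{eq:long}, for $Y\ge1$ the range $Y\le|t|\le2Y$ contributes
\[ \ll u^{1/2}(\log2Y)^{13/8}e^{-Y^2/(2T^2)}.\]
Summing over powers of $2$ gives \eqref{eq:low}.

Now fix $T$ and $\varepsilon>0$. By the last bound we can fix $Y$ so large that $|t|>Y$ contributes at most $\varepsilon u^{1/2}$ to the integral. We may also assume that the terms $|\gamma|>Y$ contribute at most $\varepsilon$ to $P_T$, and that $\pm iY$ are not singularities. There are finitely many singularities with $|\gamma|<Y$, and we use \eqref{eq:R} at each of them. The error terms contribute $O_{Y,T}(u^{1/4})$. Extending the integrals of the main terms to the whole line costs $O_{Y,T}(1)$, and
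\[ \frac1{2\pi i}\int_{\Re z=1/u}\Gamma(\tfrac32)(z-i\gamma)^{-3/2}e^{zu}dz=u^{1/2}e^{i\gamma u}.\]
The second assertion follows from \eqref{eq:parts}.
\end{proof}

\begin{proposition}\label{prop:high}
Let $U\ge100$ and $2\le T\le e^U$. Let $I$ run over those intervals $[j/T,(j+1)/T)$, $j\in\mathbb Z$, which meet $[U,2U]$. Then
\begin{align}
\sum_I\ \sup_{u\in I\cap[U,2U]}|g(u)-g_T(u)|^2&\ll U^{5/2},\label{eq:sup}\\
\int_U^{U+1}|g(u)-g_T(u)|^2du&\ll U^{-3}T^{-1/2}+e^{-U}.\label{eq:L2}
\end{align}
\end{proposition}
\begin{proof}
Choose an integer $J\ll U$ such that $T_1=2^JT$ lies in $[e^{2U},2e^{2U})$. Since $|\Delta(x)|\le x$ and $|\Delta(x)-\Delta(y)|\le|x-y|+1$, we have
$g(u-v)-g(u)\ll e^{2|v|}(e^{-u/2}+e^{u/2}|v|)$. Integrating against $k_{T_1}$ gives
\begin{equation}\label{eq:top}
g(u)-g_{T_1}(u)\ll e^{-U/2}\qquad(U\le u\le2U).
\end{equation}
There are $O(UT)$ intervals $I$, so we may replace $g$ by $g_{T_1}$ in both statements. Below $z=1/U+it$.

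For $Y=2^jT$ with $0\le j<J$, put $h_Y(u)=e^{-u/U}(g_{2Y}(u)-g_Y(u))$. Its Fourier transform is
\[ G(z)\big(e^{z^2/(4Y^2)}-e^{z^2/Y^2}\big)\ll|D(\half+z)|\,\tau Y^{-2}e^{-t^2/(4Y^2)}.\]
Each $I$ has length at least $1/Y$, so $\sup_I|h_Y|^2\ll\int_I(Y|h_Y|^2+Y^{-1}|h_Y'|^2)$. By Plancherel's theorem and Corollary~\ref{cor:moments},
\[ \sum_I\sup_I|h_Y|^2\ll\frac1Y\int_{\mathbb R}|D(\half+z)|^2e^{-t^2/(4Y^2)}dt\ll(\log Y)^{1/2}\ll U^{1/2}.\]
On $[U,2U]$ we have $|g_{T_1}-g_T|^2\ll J\sum_Y|h_Y|^2$ by Cauchy--Schwarz. The sum in \eqref{eq:sup} is thus $\ll J^2U^{1/2}\ll U^{5/2}$.

For \eqref{eq:L2}, let $m(z)=e^{z^2/T_1^2}-e^{z^2/T^2}$ and $V(t)=(Gm)''(z)$. Integration by parts gives
\[ u^2e^{-u/U}(g_{T_1}(u)-g_T(u))=\frac1{2\pi}\int_{\mathbb R}V(t)e^{itu}dt.\]
We have $m^\sharp(z)\ll\min\{1,\tau/T\}$. Moreover $m^{(j)}(z)\ll|z|^{2-j}T^{-2}$ for $|t|\le1$ and $j\le2$, which takes care of the term $z^{-1/4}$ in $G$. So \eqref{eq:R} and \eqref{eq:short} give
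\[ \int_n^{n+1}|V(t)|\,dt\ll U^{1/2}\frac{(|n|+1)^{1/4}}{|n|+T}\qquad(n\in\mathbb Z).\]
Majorize the indicator function of $[U,U+1]$ by a translate of a fixed integrable function whose Fourier transform is supported in $[-1,1]$. Expanding the square, we find
\[ \int_U^{U+1}\Big|\int_{\mathbb R}V(t)e^{itu}dt\Big|^2du\ll\sum_{n\in\mathbb Z}\Big(\int_n^{n+1}|V(t)|\,dt\Big)^2\ll UT^{-1/2}.\]
Dividing by $U^4$ gives \eqref{eq:L2}.
\end{proof}

\subsection{Conclusion of proof}
Suppose $\kappa>0$. We may assume $X$ is large. Put $U=\frac12\log X$ and $T=\exp(c_1U^{2/7})$, so that $(\log T)^{21/8}=c_1^{21/8}U^{3/4}$. If $c_1>0$ is small enough, \eqref{eq:low} gives
\[ g_T(u)\ge\tfrac12\kappa u^{-3/4}\qquad\text{for every }u\in[U,2U].\]
If $e^u\in\mathcal E_{q,a,b}\cap[\sqrt X,X]$ then $g(u)\le0$, and so $|g(u)-g_T(u)|^2\gg U^{-3/2}$. By \eqref{eq:sup}, this can happen in only $O(U^4)$ of the intervals $I$. Each has length $1/T$, and exponentiating gives the covering. The number of exceptional $n\le X$ is then $\ll\sqrt X+U^4X/T$, which gives \eqref{eq:count} once $c$ is small enough. \qed

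\begin{remark}
The same argument shows that $\Delta(x)=(\kappa+O(\varepsilon))\sqrt x(\log x)^{-3/4}$ outside a set with such a covering, the constants now depending on $\varepsilon$. Also, \eqref{eq:top} and \eqref{eq:low} with $T=T_1$ give $\Delta(x)\ll\sqrt x(\log x)^{9/8}$ for all $x\ge2$ and all admissible $a,b$.
\end{remark}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}
\subsection{A sum over simple zeros}
Let $W(v)=e^{-v}-4e^{-2v}+4e^{-4v}$ and $e(x)=e^{2\pi ix}$. In this section $B$ denotes a large absolute constant, which may change from line to line.

\begin{lem}\label{lem:twist}
Let $\chi\in\XX$. There are complex numbers $Z_\gamma\ll|\LL'(\rho,\chi)|$, indexed by the zeros $\rho=1/2+i\gamma$ of $\LL(s,\chi)$ with $\gamma>0$, with the following property. Let $h,k$ be coprime positive integers whose prime factors are $1\bmod 4$ and do not divide $q$. Then for $T\ge100$,
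\[ \sum_{\gamma>0}Z_\gamma\Big(\frac kh\Big)^{i\gamma}W\Big(\frac\gamma T\Big)=\frac{\overline\chi(h)\chi(k)}{\sqrt{hk}}\,T+O\big((hk)^BT^{3/4}\big).\]
\end{lem}
\begin{proof}
Let $\chi_1,\chi_2$ be the primitive characters inducing $\chi,\chi\quadratic$. Let $q_1,q_2$ be their conductors and $Q=q_1q_2$. A bar over a function will mean that both characters are conjugated. They have opposite parity, so
\[ \xi(s)=(\sqrt Q/2\pi)^s\,\Gamma(s)L(s,\chi_1)L(s,\chi_2)\]
is entire and satisfies $\xi(s)=\omega\overline\xi(1-s)$ with $|\omega|=1$. Put
\[ N(s)=\Big(\frac{L'}{L}\Big)'(s,\chi_1),\qquad L(s,\chi_1)L(s,\chi_2)N(s)=\sum_{n\ge1}\frac{\alpha(n)}{n^s},\qquad f(w)=\sum_{n\ge1}\alpha(n)e^{-2\pi nw/\sqrt Q}.\]

\emph{Step 1: from zeros to $f$.} For $\Re w>0$ we have $f(w)=\frac1{2\pi i}\int_{\sigma=2}\xi(s)N(s)w^{-s}ds$. Move the contour to $\sigma=1/4$, through heights at distance $\gg1/\log\tau$ from the zeros. The poles crossed are at zeros $\rho$ of $L(s,\chi_1)$. The residue at $\rho$ is $-\xi'(\rho)w^{-\rho}$, which is $0$ if the zero is multiple.

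On $\sigma=1/4$ the functional equation gives $N(s)=\overline N(1-s)+O(1/\tau)$. The term $\overline N(1-s)$ contributes $\omega w^{-1}\overline f(1/w)$. Take $w=re^{i(\pi/2-\delta)}$ with $r>0$ and $0<\delta\le1/10$. Then $\xi(s)w^{-s}\ll r^{-1/4}\tau^{1/2}e^{-\delta|t|}$ on this line. Multiplying by $w^{1/2}$, we get
\begin{equation}\label{eq:zerosum}
\sum_{\rho}\xi'(\rho)e^{\pi\gamma/2}r^{-i\gamma}e^{-\delta\gamma}=-w^{1/2}f(w)+\omega w^{-1/2}\overline f(1/w)+O(r^{1/4}\delta^{-1/2}),
\end{equation}
the sum being over the nontrivial zeros of $L(s,\chi_1)$. By Stirling's formula, the terms with $\gamma\le0$ contribute $O(1)$, and $\xi'(\rho)e^{\pi\gamma/2}\ll|\LL'(\rho,\chi)|$.

\emph{Step 2: additive twists.} For a reduced fraction $\mu/\nu$ with $\nu\ge1$,
\[ K(s,\mu/\nu):=\sum_{n\ge1}\frac{\alpha(n)e(n\mu/\nu)}{n^s}=\sum_{j\bmod\nu Q}\chi_1(j)\Lambda_j(s)\mathcal D(s,j\mu/\nu),\]
where
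\[ \Lambda_j(s)=\sum_{d\equiv j\bmod\nu Q}\frac{\Lambda(d)\log d}{d^s},\qquad\mathcal D(s,\theta)=\sum_{m,n\ge1}\frac{\chi_1(m)\chi_2(n)e(mn\theta)}{(mn)^s}.\]
By GRH, $\Lambda_j$ is analytic in $\sigma>1/2$, apart from a double pole at $1$ with leading coefficient $1/\phi(\nu Q)$ when $(j,\nu Q)=1$. Splitting $m$ and $n$ into classes modulo $\nu Q$ writes $\mathcal D$ as a combination of products of two Hurwitz zeta functions. Hence $K$ is analytic in $\sigma>1/2$ except at $s=1$, and $K\ll(\nu\tau)^B$ for $\sigma\ge3/4$, $|s-1|\ge1/4$.

Let $\theta_1(m)$ be the mean over $n$ of $\chi_1(m)\chi_2(n)e(mn\mu/\nu)$, and let $\theta_2(n)$ be its mean over $m$. As $\chi_1$ is primitive, $\theta_2(n)=0$ unless $q_1\mid\nu$ and $n=n'\nu/q_1$ for an integer $n'$. In that case
\[ \theta_2(n)=q_1^{-1}\mathfrak g(\chi_1)\,\overline{\chi_1}(\mu)\,\chi_2(\nu/q_1)\,\overline{\chi_1}\chi_2(n'),\]
where $\mathfrak g$ is the Gauss sum. The formula for $\theta_1$ is symmetric. Since $\overline{\chi_1}\chi_2$ is nonprincipal, $\theta_1$ and $\theta_2$ have mean zero. The expression by Hurwitz zeta functions now shows that $\mathcal D(s,\mu/\nu)$ has at most a simple pole at $1$, with residue $\sum\theta_2(n)/n+\sum\theta_1(m)/m=r_1+r_2$. Here
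\[ r_1=\mathbf 1_{q_1\mid\nu}\ \nu^{-1}\mathfrak g(\chi_1)\,\overline{\chi_1}(\mu)\,\chi_2(\nu/q_1)\,L(1,\overline{\chi_1}\chi_2),\]
and $r_2$ is obtained by exchanging the indices. For $(j,\nu Q)=1$ the residue of $\mathcal D(s,j\mu/\nu)$ is therefore $\overline{\chi_1}(j)r_1+\overline{\chi_2}(j)r_2$. The other $j$ contribute poles of order at most $2$ to $K$. By orthogonality,
\begin{equation}\label{eq:triple}
\lim_{s\to1}(s-1)^3K(s,\mu/\nu)=r_1.
\end{equation}

\emph{Step 3: evaluation.} For the moment assume only that $(h,k)=(hk,Q)=1$, and take $r=\sqrt Q\,h/(q_1k)$. Then
\[ f(w)=\sum_n\alpha(n)\,e\Big(\frac{-nh}{q_1k}\Big)e^{-ny},\qquad\overline f(1/w)=\sum_n\overline{\alpha(n)}\,e\Big(\frac{nk}{q_2h}\Big)e^{-ny'},\]
with $y=\frac{2\pi h\delta}{q_1k}(1+O(\delta))$ and $y'=\frac{2\pi k\delta}{q_2h}(1+O(\delta))$, of arguments $\mp\delta/2$. Write the first sum as $\frac1{2\pi i}\int\Gamma(s)K(s,-h/(q_1k))y^{-s}ds$ and move the contour to $\sigma=3/4$. Treat the second in the same way.

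We find that the right-hand side of \eqref{eq:zerosum} equals
\[ \delta^{-1}p_{h,k}(\log\delta)+O((hk)^B\delta^{-3/4}),\]
where $p_{h,k}$ is a polynomial of degree at most $2$ which does not depend on $\delta$. By \eqref{eq:triple}, its coefficient of degree $2$ is
\[ \frac{c_1\overline{\chi_1}(h)\chi_2(k)+c_2\overline{\chi_2}(h)\chi_1(k)}{\sqrt{hk}}.\]
The constants $c_1,c_2$ depend only on $\chi$, and $c_1\ne0$.

Let $\ell$ be either $1$ or a fixed prime $\equiv3\bmod4$ not dividing $q$, chosen so that $c_1+c_2\quadratic(\ell)\neq0$. For $h,k$ as in the lemma, apply the above to $(\ell h,k)$. The coefficient becomes $c_3\overline\chi(h)\chi(k)/\sqrt{hk}$ with $c_3\ne0$. Finally add the cases $\delta=1/T$, $2/T$, $4/T$ with weights $1$, $-4$, $4$. This takes a second difference of $p_{h,k}$, and leaves $2(\log2)^2T$ times that coefficient. The lemma follows with
\[ Z_\gamma=\frac{\xi'(\rho)e^{\pi\gamma/2}(\sqrt Q\,\ell/q_1)^{-i\gamma}}{2(\log2)^2c_3}\]
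at the zeros of $L(s,\chi_1)$, and $Z_\gamma=0$ at the other zeros.
\end{proof}

\subsection{Resonance}
\begin{proposition}\label{prop:nonzero}
If $a$ and $b$ are distinct admissible classes, then $\beta_\gamma\ne0$ for infinitely many $\gamma$.
\end{proposition}
\begin{proof}
Choose $\chi$ with $\chi(a)\ne\chi(b)$; then $\chi\in\XX$. Let $\XX'=\{\psi\in\XX:\psi\overline\chi\in\XX\}$. The set $\XX\setminus\XX'$ consists of $\chi$ and, if $4\mid q$, of $\chi\quadratic$. In the latter case these two characters contribute equally to \eqref{eq:beta}, because they agree on $S$ and at $a$ and $b$. By \eqref{eq:lambda} and part 5 of Lemma~\ref{lem:std}, it suffices to find zeros $\rho$ of $\LL(s,\chi)$ with $\gamma$ arbitrarily large and
\begin{equation}\label{eq:dominate}
|\LL'(\rho,\chi)|>(\log\gamma)^3\sum_{\psi\in\XX':\ \LL(\rho,\psi)=0}|\LL'(\rho,\psi)|.
\end{equation}

Let $T\to\infty$ and $T_1=T(\log T)^2$. Let $\PP$ be the set of primes $p\le\sqrt{\log T}$ with $p\equiv1\bmod4$ and $p\nmid q$. Put
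\[ \Pi=\prod_{p\in\PP}p,\qquad\Sigma=\sum_{p\in\PP}\frac1{\sqrt p},\qquad\RR(s)=\prod_{p\in\PP}\frac{1+\chi(p)p^{1/2-s}}{\sqrt2}.\]
Then $\Pi=T^{o(1)}$ and $\log\log T=o(\Sigma)$. For $\psi\in\XX$ define
\[ \mathcal M(\psi)=\sum_{\substack{\LL(\rho,\psi)=0\\ \sqrt T\le\gamma\le T_1}}|\LL'(\rho,\psi)|\,|\RR(\rho)|^2.\]
We shall show that $\mathcal M(\chi)\ge Te^{(1+o(1))\Sigma}$, while $\mathcal M(\psi)\le Te^{o(\Sigma)}$ for $\psi\in\XX'$. Then \eqref{eq:dominate} must hold for some $\gamma\in[\sqrt T,T_1]$.

With $d(n)$ the divisor function,
\[ |\RR(\half+it)|^2=\sum_{hk\mid\Pi}\frac{\chi(h)\overline\chi(k)}{d(hk)}\Big(\frac kh\Big)^{it}.\]
So Lemma~\ref{lem:twist} gives
\[ \sum_{\gamma>0}Z_\gamma|\RR(\rho)|^2W(\gamma/T)=T\prod_{p\in\PP}\Big(1+\frac1{\sqrt p}\Big)+O(T^{4/5}).\]
By Lemma~\ref{lem:std}, the zeros with $\gamma\notin[\sqrt T,T_1]$ contribute $O(T^{4/5})$. This proves the lower bound.

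Now let $\psi\in\XX'$. At a zero $\rho$ of $\LL(s,\psi)$, Cauchy's formula gives
\[ |\LL'(\rho,\psi)\RR(\rho)^2|=|(\LL\RR^2)'(\rho)|\ll(\log T)^3\iint_{|s-\rho|\le1/\log T}|\LL(s,\psi)\RR(s)^2|\,d\sigma\,dt.\]
Each point lies in $O(\log T)$ of these discs. The function $\Pi^{\eta/2}|\RR(\half+\eta+it)|$ is even in $\eta$ and increasing for $\eta\ge0$, since its square is a product of factors $\frac12(p^\eta+p^{-\eta})+\Re(\chi(p)p^{-it})$. By this and part 2 of Lemma~\ref{lem:std}, we may restrict to the right halves of the discs. Thus
\[ \mathcal M(\psi)\ll(\log T)^3\max_{\psi'\in\{\psi,\psi\quadratic\}}\ \sup_{0<\eta\le1}\int_0^{2T_1}|L(\half+\eta+it,\psi')\RR(\half+\eta+it)|^2dt.\]
We apply Lemma~\ref{lem:mean} to $\Phi(s)=L(s,\psi')\RR(s)$, with $2T_1$ in place of $T$. Its hypotheses follow from Lemma~\ref{lem:std} and the bounds $|\RR(s)|\le\Pi$ and $|\RR(s)|\le\Pi^{\delta/2}|\RR(s+\delta)|$ for $\sigma\ge1/2$.

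The sum $M$ is bounded by an Euler product over $p\le2T_1$. The factor at $p\notin\PP$ is at most $(1-1/p)^{-1}$, and the factor at $p\in\PP$ is
\[ \frac12\Big(1+\frac{|\chi(p)+\psi(p)p^{-1/2}|^2}{1-1/p}\Big)=\Big(1+\frac{\Re\,\psi\overline\chi(p)}{\sqrt p}\Big)\Big(1-\frac1p\Big)^{-1}.\]
Since $\psi\overline\chi\in\XX$, the prime number theorem in progressions gives $\sum_{p\in\PP}\psi\overline\chi(p)/\sqrt p=o(\Sigma)$. So $M\le e^{o(\Sigma)}$, and the upper bound follows.
\end{proof}

\subsection{Conclusion of proof}
Suppose $C_{q,a,b}=0$. Put $E(u)=u^{3/2}g(u)$ and $\|f\|=\limsup_{U\to\infty}(\int_U^{U+1}|f|^2)^{1/2}$. By Proposition~\ref{prop:low} and \eqref{eq:L2},
\[ \|E-P_T\|\ll T^{-1/4}.\]
The functions $P_T$ are uniformly almost periodic. For such functions the $\limsup$ in $\|\cdot\|$ equals the supremum over all real $U$, that is, the Stepanov norm. So $P_T$ converges in the Stepanov norm to a function $P_\infty$ with $\|E-P_\infty\|=0$. This function is real, since $E$ is, and the mean value of $P_\infty(u)e^{-i\gamma u}$ is $\beta_\gamma$. In particular $\beta_0$ is real.

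We claim that if $\beta_0\le0$, then $\mathcal N=\{x:\Delta(x)<0\}$ has positive lower density, and its density is $1$ if it exists. As $\Delta$ is constant on each $[n,n+1)$, it does not matter whether we count integers or measure real numbers.

If $P_\infty\ge0$ almost everywhere, then $|\beta_\gamma|\le\beta_0\le0$ for all $\gamma$, contrary to Proposition~\ref{prop:nonzero}. So $P_\infty<-\delta$ on a set of positive measure, for some $\delta>0$. Let $0<\varepsilon<1/10$. By Lebesgue's density theorem, this set fills a proportion at least $1-\varepsilon$ of some interval $I$ with $|I|\le1$. If $T$ is large, and $v$ is a large and sufficiently good almost period of $P_T$, then
\[ \int_I|E(u+v)-P_\infty(u)|^2du\le\varepsilon\delta^2|I|.\]
For such $v$ we have $E<0$ on a proportion at least $1-2\varepsilon$ of $I+v$. Hence $\mathcal N$ fills a proportion at least $1-6\varepsilon$ of $\exp(I+v)$. The endpoints of this interval have a fixed ratio, and the permitted $v$ have bounded gaps. So $\mathcal N$ has positive lower density, and its density, if it exists, is at least $1-6\varepsilon$. The claim follows.

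For real $\chi$ the order of $\LL(s,\chi)$ at $1/2$ is even, so only nonreal characters contribute to $\beta_0$ in \eqref{eq:beta}. Under the assumption of the first part, $\beta_0=0$. The claim then applies to both $(a,b)$ and $(b,a)$. Both sets have positive lower density, so neither has density $1$, and so neither has a density.

For the second part, note that $\sum_{v\bmod q}\chi(v^2)=0$ for nonreal $\chi$. The values of $\beta_0$ attached to the pairs $(av^2,bv^2)$ therefore add up to $0$. One of them is nonpositive, and the claim applies to that pair. \qed

\section{Proof of Theorem~\ref{thm:almostall}}
\subsection{Preparation}
Call an odd squarefree $m>1$ \emph{good} if $\LL(1/2,(\frac{\cdot}{m}))\ne0$. We do not know that almost all $m$ are good. We show instead that for almost all $q$ the good divisors of $q$ generate all its odd prime factors, modulo squares. In this section $p$ and $\ell$ are odd primes, and implied constants are absolute unless indicated.

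\begin{lem}\label{lem:explicit}
Let $N$ be large, and let $m\le N^{6/5}$ be odd and squarefree with one or two prime factors. Then
\[ \mathbf 1_{m\text{ good}}\ge\frac14+\sum_nc_n\leg nm,\qquad c_n=\frac{2\log n}{\sqrt n\log N}\Big(1-\frac{\log n}{\log N}\Big),\]
where $n$ runs over the primes $n\le N$ with $n\equiv1\bmod4$.
\end{lem}
\begin{proof}
The characters $(\frac\cdot m)$ and $(\frac\cdot m)\quadratic$ are primitive, of conductors $m$ and $4m$. Weil's explicit formula \cite[Thm.~12.13]{MV} for the zeros of $\LL(s,(\frac\cdot m))$ gives
\[ \sum_\gamma\Big(\frac{\sin(\frac12\gamma\log N)}{\frac12\gamma\log N}\Big)^2=\frac{2\log m}{\log N}-\frac2{\log N}\sum_{j\le N}\frac{\Lambda(j)}{\sqrt j}(1+\quadratic(j))\leg jm\Big(1-\frac{\log j}{\log N}\Big)+O\Big(\frac1{\log N}\Big).\]
Up to $O(1/\log N)$, the squares of primes contribute $-1$ to the right-hand side, and the remaining $j$ contribute $-2\sum_nc_n(\frac nm)$. The terms on the left are nonnegative, and a central zero has even order. Hence
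\[ 2(1-\mathbf 1_{m\text{ good}})\le\frac75-2\sum_nc_n\leg nm+O\Big(\frac1{\log N}\Big),\]
and the lemma follows.
\end{proof}

From now on $n$ denotes a prime which is $1\bmod4$, so that $(\frac n\ell)=(\frac\ell n)$. Recall that under GRH, a nonprincipal character of modulus at most $Y$ has sum $O(\sqrt Y\log^2Y)$ over the primes in $(Y,2Y]$.

\begin{lem}\label{lem:smallp}
Let $d$ be $1$ or an odd prime, and let $\max\{2,d^{20}\}\le Y_1\le Y_2$. Then
\[ \sum_{\substack{Y_1<\ell\le Y_2\\ d\ell\text{ good}}}\frac1\ell\ge\frac1{10}\log\frac{\log Y_2}{\log Y_1}-O(1).\]
\end{lem}
\begin{proof}
Let $Y\ge d^{20}$ be large. Apply Lemma~\ref{lem:explicit} with $N=Y^{9/10}$ and $m=d\ell$, and sum over $\ell\in(Y,2Y]$. The character sums contribute $O(\sqrt{NY}\log^2Y)$. So $d\ell$ is good for at least a fifth of these primes, and they carry at least a tenth of the sum of reciprocals. Now sum over dyadic intervals.
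\end{proof}

This lemma will handle the small prime factors of $q$. A large prime factor has to be paired with a smaller one. Fix a small $\delta>0$, and let $Q$ be large in terms of $\delta$. Let $\mathcal G$ be the set of good primes in $(Q^{\delta^3},Q^{\delta^2}]$. By Lemma~\ref{lem:smallp},
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{\ell\in\mathcal G}\frac1\ell\ge\frac1{10}\log\frac1\delta-O(1)\ge1.
\end{equation}

\begin{lem}\label{lem:largep}
Let $Q^\delta\le P\le Q$. All but $O(\delta^2P/\log P)$ primes $p\in(P,2P]$ satisfy
\begin{equation}\label{eq:largep}
\sum_{\ell\in\mathcal G:\ p\ell\text{ good}}\frac1\ell\ge\frac\Sigma8.
\end{equation}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:explicit} with $N=P$ and $m=p\ell$, and sum over $\ell\in\mathcal G$ with weight $1/\ell$. We see that \eqref{eq:largep} holds whenever $|V(p)|\le1/8$, where
\[ V(p)=\sum_{n\le P}c_nA(n)\leg np,\qquad A(n)=\frac1\Sigma\sum_{\ell\in\mathcal G}\frac1\ell\leg\ell n.\]
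Let $M=Q^{\delta^2}\le P^\delta$. Write $V=V_1+V_2$, where $V_1$ contains the terms with $n\le M$. Expanding the square, and using $|A(n)|\le1$ and GRH,
\[ \sum_{P<p\le2P}|V_1(p)|^2\ll\frac P{\log P}\sum_{n\le M}c_n^2+M\sqrt P\log^2P\ll\delta^2\frac P{\log P}.\]
For $V_2$ we use Heath-Brown's inequality \cite[Thm.~1]{HB95}. It states that for any complex numbers $x_k$, with $j$ and $k$ restricted to odd squarefree integers,
\[ \sum_{j\le J}\Big|\sum_{k\le K}x_k\leg kj\Big|^2\ll_\varepsilon(JK)^\varepsilon(J+K)\sum_{k\le K}|x_k|^2.\]
A first application gives $\sum_{Y<n\le2Y}|A(n)|^2\ll_\varepsilon YQ^{\varepsilon-\delta^3}$ for $M\le Y\le P$. A second gives
\[ \sum_{P<p\le2P}|V_2(p)|^2\ll_\varepsilon PQ^\varepsilon\sum_{M<n\le P}\frac{|A(n)|^2}n\ll_\varepsilon PQ^{3\varepsilon-\delta^3}.\]
With $\varepsilon=\delta^3/4$ this is at most $\delta^2P/\log P$ for large $Q$. Chebyshev's inequality finishes the proof.
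\end{proof}

\subsection{Conclusion of proof}
Say that an odd prime $p\mid q$ is \emph{linked} in $q$ if there is another odd prime $\ell\mid q$ such that $p\ell$ is good, and either $\ell>p$ or $\ell$ is good. We count the $q\le Q$ with an odd prime factor that is not linked. We use the standard sieve bound: for a set $\mathcal A$ of primes up to $Y$, the number of integers up to $Y$ with no prime factor in $\mathcal A$ is $\ll Y\exp(-\sum_{\ell\in\mathcal A}1/\ell)$.

If $p\le Q^\delta$, we sift $q/p$ by the primes $\ell\in(p^{20},\sqrt Q]$ for which $p\ell$ is good. By Lemma~\ref{lem:smallp}, these $p$ account for
\[ \ll\sum_{p\le Q^\delta}\frac Qp\Big(\frac{\log p}{\log Q}\Big)^{1/10}\ll\delta^{1/10}Q\]
values of $q$. The primes in $(Q^{1-\delta},Q]$ have reciprocal sum $O(\delta)$. By Lemma~\ref{lem:largep}, the primes in $(Q^\delta,Q]$ that violate \eqref{eq:largep} have reciprocal sum $O(\delta^2\log(1/\delta))$. So these two kinds of prime have $O(\delta Q)$ multiples up to $Q$.

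For each remaining $p$ we sift $q/p$ by the primes in \eqref{eq:largep}. By \eqref{eq:Sigma}, these $p$ account for
\[ \ll\sum_{Q^\delta<p\le Q^{1-\delta}}\frac Qp\,e^{-\Sigma/8}\ll\delta^{1/80}\log(1/\delta)\,Q\]
values of $q$. Letting $Q\to\infty$ and then $\delta\to0$, we conclude that for almost all $q$ every odd prime factor is linked.

Fix such a $q$. Let $a$ be a quadratic residue and $b$ an admissible nonresidue. All terms of $C_{q,a,b}$ are nonnegative, and Euler factors do not vanish at $1/2$. So it is enough to find one primitive real $\chi$, of conductor dividing $q$, with $\chi(b)=-1$ and $\LL(1/2,\chi)\ne0$.

Suppose that $(\frac bp)=-1$ for some odd prime $p\mid q$. Take the largest such $p$, and a prime $\ell$ linking it. If $(\frac b\ell)=1$, take $\chi=(\frac\cdot{p\ell})$. If $(\frac b\ell)=-1$, then $\ell<p$, so $\ell$ is good and we take $\chi=(\frac\cdot\ell)$.

If there is no such $p$, then $8\mid q$ and $b\equiv5\bmod8$. Take $\chi$ to be the even primitive character modulo $8$. At $1,3,5,7$ the signs of $\chi$ are $+,-,-,+$, and those of $\chi\quadratic$ are $+,+,-,-$. Since $x^{-1/2}$ is convex and decreasing, grouping the Dirichlet series in blocks of length $8$ shows that both central values are positive. \qed

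\end{document}
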